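# Borel summation of geometric gauge fields and forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The in-band Hamiltonian of a system $H=T(\mathbf K)+V(\mathbf Q)$ is known as an asymptotic series that begins with the Berry connection and a geometric scalar potential. We prove that the complete series in powers of the potential is Borel summable. The result holds in any dimension, for a gapped analytic $T$ and any potential with bounded gradient. The Borel transform is holomorphic in a strip whose half-width is a tunnelling action, and this width is optimal. The sum diagonalizes $H$ with no remainder at every weak complex field whose imaginary part exceeds an exponentially small threshold set by the same action. We apply the result to Bloch electrons, Born–Oppenheimer systems, the Berry phase and Dirac particles.

## I. Introduction

When a quantum system has fast and slow variables, eliminating the fast ones leaves gauge fields in the dynamics of the slow ones [1,2]. Gosselin and Mohrbach [3] described this mechanism for matrix Hamiltonians $T(\mathbf K)+V(\mathbf Q)$. Assuming that the diagonalizing transformation has an expansion in $\hbar$, they found the in-band energy to order $\hbar^2$. It contains the Berry connection, the quantum metric, and a tensor that generalizes a term of Weigert and Littlejohn [4].

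Higher orders can be generated recursively [5] and have been studied in detail for uniform fields [6], but the series diverges in general [7]. Optimal truncation decouples the bands up to an error $e^{-C/\hbar}$ [8–10], with a constant $C$ that comes from Cauchy estimates and is not sharp. Precise large-order behaviour is known for driven two-level systems [7,11]. For time-dependent scattering, Martinez [12] bounded transition probabilities by an exponent defined through the complexified Hamiltonian. Exact diagonalizations are known when the potential leaves the gap open [13].

Borel summability has been proved for finite-dimensional ordinary differential systems [14], a setting that includes finitely many bands in a uniform field. It has also been established for individual Stark resonances [15] and for the effective action in solvable backgrounds [16]. To our knowledge, no such result exists for the in-band Hamiltonian in a general potential. There the problem is not an ordinary differential equation, and the potential makes the bands overlap in energy.

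In this paper we sum that series. We show that its Borel sum is an exact diagonalization, and we determine the optimal bound on its growth. The potential may be unbounded and need only be Lipschitz. The bands may be degenerate or topologically nontrivial.

The proof compares two constructions. At a non-real field the bands separate again in the complex plane, which gives an exact solution; complex fields have long been used for Stark ladders [17]. Near the real axis, a boundary value problem in imaginary time gives an approximate solution whose error is the tunnelling amplitude. The mismatch between the two determines the Borel transform.

## II. Summation of the diagonalization series

### A. The series and the action

We write
$$H=T+zW,\qquad W=V(\mathbf Q)/\hbar .$$
The physical value of $z$ is $\hbar$. We vary $z$ at fixed $W$, so $z$ measures the field strength and each order in $z$ contains all gradients of $V$. Only two properties of the self-adjoint operators $T$ and $W$ are used.

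**(H1)** $T$ has no spectrum in an interval $(e_-,e_+)$ of length $\Delta$.

**(H2)** For real $s$, $T(s)=e^{isW}Te^{-isW}$ has the same domain as $T$. The difference $T(s)-T$ extends to a bounded operator, holomorphic in a strip $|\mathrm{Im}\,s|<\rho$.

Then $T'(s)=i[W,T(s)]$ and $T(s)^*=T(\bar s)$. Let $P$ project on the spectrum of $T$ below the gap. We write $Y_d$ and $Y_o$ for the block-diagonal and off-diagonal parts of $Y$ with respect to $P$. With $R_w=(w-T)^{-1}$, and integrating upward along a vertical line in the gap,
$$e^{isW}Pe^{-isW}-P=\int\big[(w-T(s))^{-1}-R_w\big]\frac{dw}{2\pi i},\qquad \mathcal IY:=\int R_w[P,Y]R_w\frac{dw}{2\pi i}. \tag{1}$$
The map $\mathcal I$ inverts $[T,\cdot\,]$ on off-diagonal operators. Call a bounded $Y$ smooth if $e^{isW}Ye^{-isW}$ is $C^\infty$ in norm. By (1), $P$ and $W_o=[P,[P,W]]$ are smooth, and $\mathcal I$ preserves smoothness.

Put $\lambda=1/z=\ell+i\nu$ and $h=\lambda T+W$. For an off-diagonal $Z$ define
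$$\mathcal R(Z)=[h_d,Z]+W_o-ZW_oZ. \tag{2}$$
The Riccati equation $\mathcal R(Z)=0$ has a unique formal solution $Z=\sum_{n\ge1}Z_nz^n$, with smooth coefficients
$$Z_1=-\mathcal IW_o,\qquad Z_{n+1}=-\mathcal I\Big([W_d,Z_n]-\sum_{j+k=n}Z_jW_oZ_k\Big). \tag{3}$$
As in the Schrieffer–Wolff method [18], the generator and the geometric potential are
$$X=\operatorname{artanh}Z,\qquad \Phi=-\tanh\!\big(\tfrac12\,\mathrm{ad}_X\big)W_o . \tag{4}$$
By induction, $Z_n$ and $X_n$ are anti-Hermitian and $\Phi_n$ is Hermitian. The formal diagonalization reads
$$e^{-X}(T+zW)e^{X}=T+zW_d+z\Phi, \tag{5}$$
with $\Phi_1=\frac12[\mathcal IW_o,W_o]$ and $\Phi_2=\frac12\big[W_o,\mathcal I[W_d,\mathcal IW_o]\big]$. No eigenbasis has been chosen, so every term is gauge invariant.

To compare with [3], take a nondegenerate lowest band $n$ and a smooth $V$. In the eigenbasis of $T$ the potential is $V(\mathbf Q+\hbar\mathbf A)$, where $\mathbf A$ is the Berry connection matrix. Taylor expansion at $z=\hbar$ gives, up to $O(\hbar^3)$,
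$$zW_d\to V(\mathbf q_n)+\tfrac{\hbar^2}{2}G^{ij}\partial_i\partial_jV,\qquad z^2\Phi_1\to-\hbar^2\sum_{m\ne n}\frac{|\mathbf A_{mn}\cdot\nabla V|^2}{\varepsilon_m-\varepsilon_n}.$$
Here $\mathbf q_n=\mathbf Q+\hbar\mathbf A_{nn}$ and $G$ is the quantum metric. This is the static result of [3], with the sign of the last term as in their Dirac example rather than as printed in their general formula.

It remains to define the action. For $E$ in the gap, let $\kappa(E)$ be the supremum of the $r<\rho$ such that the line $\mathrm{Re}\,w=E$ misses the spectrum of $T(iy)$ for all $|y|\le r$. Set
$$S=\int_{e_-}^{e_+}\kappa(E)\,dE>0 . \tag{6}$$
Thus $\kappa$ is a decay rate inside the gap and $S$ is a Zener action. The definition is modelled on that of Martinez [12], with vertical lines in place of real energies.

### B. Main result

**Theorem.** *Assume (H1) and (H2). Let $f$ be any of $Z$, $X$, $\Phi$. Let $0<S'<S$ and $c>c_0:=3\|W_o\|/\Delta$. There are constants $C,z_0>0$ such that the following hold in operator norm.*

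*(a) The Borel transform $\hat f(\xi)=\sum_{n\ge1}f_n\xi^{n-1}/(n-1)!$ converges for $|\xi|<S$ and extends holomorphically to the strip $|\mathrm{Re}\,\xi|<S$. Moreover*
$$\|\hat f(\xi)\|\le Ce^{c|\mathrm{Im}\,\xi|}\quad(|\mathrm{Re}\,\xi|\le S'),\qquad \|f_n\|\le C\,(n-1)!\,S'^{-n}.$$

*(b) In the two discs $|\mathrm{Im}(1/z)|>c_0$, the Borel sums*
$$f(z)=\int_0^{\pm i\infty}e^{-\xi/z}\hat f(\xi)\,d\xi,\qquad \pm\,\mathrm{Im}\,z>0,$$
*converge and satisfy (5) exactly.*

*(c) The sums continue holomorphically to $\{|z|<z_0,\ |\mathrm{Im}\,z|>e^{-S'/|z|}\}$, and (5) remains exact there.*

*(d) For real $0<|z|<z_0$, truncate the series at order $N=\lfloor S'/|z|\rfloor$ and put $\varepsilon^{(N)}=T+zW_d+z\Phi^{(N)}$. Then, for all real $t$,*
$$\big\|e^{-itH/z}-e^{X^{(N)}}e^{-it\varepsilon^{(N)}/z}e^{-X^{(N)}}\big\|\le C(1+|t|)\,e^{-S'/|z|}.$$

*(e) There are $T$ and $W$ for which all three Borel transforms have radius of convergence exactly $S$.*

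Parts (a)–(d) are proved in the rest of this section, and (e) in Sec. V B. The constants depend on $T$ and $W$ only through the gap, bounds on $T(s)-T$, and the resolvent bound (11) below. In Secs. III and V these data are independent of $\hbar$, so one may set $z=\hbar$.

### C. Domains and algebra

Let $\mathcal D=\mathrm{Dom}\,T\cap\mathrm{Dom}\,W$, and let $h(\lambda)$ be the closure of $\lambda T+W$ on $\mathcal D$. The operator
$$J_\epsilon=(1+i\epsilon W)^{-1}=\int_0^\infty e^{-t}e^{-i\epsilon tW}dt$$
maps $\mathrm{Dom}\,T$ into $\mathcal D$, and $\|[T,J_\epsilon]\|\le\epsilon\|T'(0)\|$. Let $\phi\in\mathrm{Dom}\,h(\lambda)^*$. Testing against $J_\epsilon\mathrm{Dom}\,T$ gives $J_\epsilon^*\phi\in\mathcal D$ and $h(\bar\lambda)J_\epsilon^*\phi=J_\epsilon^*h(\lambda)^*\phi+O(\epsilon)$. Hence $h(\lambda)^*=h(\bar\lambda)$.

On $\mathcal D$ we also have
$$\|h\psi\|^2=\|(\ell T+W)\psi\|^2+\nu^2\|T\psi\|^2+\nu\langle\psi,T'(0)\psi\rangle .$$
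For $\nu\ne0$ the domain of $h$ is therefore $\mathcal D$, and its resolvent is holomorphic in $\lambda$. The same holds for $h_d=h-W_o$, which commutes with $P$.

Whenever we say that $[h,Y]$ is bounded, we include that $Y$ preserves $\mathrm{Dom}\,h$. This property passes to products and to convergent power series.

**Lemma 1.** *(i) Let $Z$ be off-diagonal, with $\|Z\|\le\frac12$ and $[h,Z]$ bounded. Define $X$ and $\Phi$ by (4). Then $e^{-X}he^X=h_d+\Phi+\mathcal E$ with $\|\mathcal E\|\le C\|\mathcal R(Z)\|$.*

*(ii) Let $\Pi$ be an idempotent close to $P$, with $[h,\Pi]$ bounded. Then $\Pi=(1+Z)P(1+Z)^{-1}$ for an off-diagonal $Z$ that depends holomorphically on $\Pi$ and satisfies $\|Z\|\le C\|\Pi-P\|$ and $\|\mathcal R(Z)\|\le C\|[h,\Pi]\|$.*

*Proof.* The off-diagonal part of $(1-Z)h(1+Z)$ is $\mathcal R(Z)$. Also $e^{\pm X}=(1\pm Z)(1-Z^2)^{-1/2}$. So $k=e^{-X}he^X$ has $\|k_o\|\le C\|\mathcal R(Z)\|$.

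Since $\|\mathrm{ad}_X\|\le\ln3<\pi$, we may apply the identity $1-e^{-x}=\tanh(x/2)(1+e^{-x})$ with $x=\mathrm{ad}_X$. It gives $h-k=\tanh(\frac12\mathrm{ad}_X)(h+k)$. Odd functions of $\mathrm{ad}_X$ exchange diagonal and off-diagonal parts, so
$$k_d=h_d-\tanh(\tfrac12\mathrm{ad}_X)(W_o+k_o).$$
This proves (i).

For (ii), put $Y=1+(\Pi-P)(2P-1)$, so that $\Pi Y=YP$, and take $Z=Y_oY_d^{-1}$. Then $[P,\mathcal R(Z)]=(1-Z)[\Pi,h](1+Z)$. The left side has the same norm as $\mathcal R(Z)$. ∎

### D. Exact solution at complex field

**Lemma 2.** *For $|\nu|>c_0$, the equation $\mathcal R(Z)=0$ has a unique solution with $\|Z\|\le\frac12$. It is holomorphic in $\lambda$ and is $O(1/|\nu|)$. Any off-diagonal $Z'$ with $\|Z'\|\le\frac12$ and $[h,Z']$ bounded satisfies*
$$\|Z'-Z\|\le\frac{3\,\|\mathcal R(Z')\|}{2\Delta|\nu|}. \tag{7}$$

*Proof.* Take $\nu>0$; the other sign is symmetric. The blocks $h_\pm$ of $h_d$ above and below the gap satisfy $\mathrm{Im}\,h_+\ge\nu e_+$ and $\mathrm{Im}\,h_-\le\nu e_-$. Their adjoints satisfy the conjugate bounds. The Lumer–Phillips theorem then gives, for $t\ge0$,
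$$\|e^{ith_+}\|\le e^{-\nu e_+t},\qquad \|e^{-ith_-}\|\le e^{\nu e_-t}.$$
For bounded off-diagonal $Y$, the equation $[h_d,\mathcal SY]=Y$ therefore has a unique bounded off-diagonal solution,
$$(\mathcal SY)_{+-}=-i\!\int_0^\infty\! e^{ith_+}Y_{+-}e^{-ith_-}dt,\qquad (\mathcal SY)_{-+}=i\!\int_0^\infty\! e^{-ith_-}Y_{-+}e^{ith_+}dt, \tag{8}$$
and $\|\mathcal S\|\le1/(\Delta\nu)$. The semigroups are bounded strong limits of powers of the resolvents, so $\mathcal SY$ is holomorphic in $\lambda$.

The Riccati equation becomes $Z=\mathcal S(ZW_oZ-W_o)$. For $\nu>c_0$ the right side maps the ball of radius $\frac12$ into the ball of radius $\frac5{12}$, with Lipschitz constant at most $\frac13$. The contraction principle gives existence, uniqueness, holomorphy and the bound on $Z$. Finally $Z'=\mathcal S(Z'W_oZ'-W_o+\mathcal R(Z'))$, which gives (7). ∎

### E. Approximate solution near the real axis

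**Lemma 3.** *Let $S_1<S$. For $|\nu|\le c+1$ and $|\ell|\ge\ell_0$, with $\ell_0$ large, there is a holomorphic family of idempotents $\widetilde\Pi(\lambda)$ such that*
$$\|\widetilde\Pi-P\|\le C/|\ell|,\qquad \|[h,\widetilde\Pi]\|\le Ce^{-S_1|\ell|}. \tag{9}$$

The construction uses an exponential dichotomy for a slowly varying equation, in the sense of [19].

*Proof.* We take $\ell>0$. The other sign follows on replacing $(T,\lambda)$ by $(-T,-\lambda)$.

*Step 1: choice of weights.* The sets $I(y)=\{E:\kappa(E)>y\}$ are open and decrease with $y$. They are also intervals. Indeed, the spectrum of $T(iy)$ between two spectrum-free vertical lines is compact. Its Riesz projection is continuous in $y$ and vanishes at $y=0$, so it vanishes throughout.

Since $S=\int_0^\infty|I(y)|\,dy$, we can choose $y_0$ with $I(y_0)\ne\emptyset$ and $\int_0^{y_0}|I(y)|\,dy>S_1$. Shift the origin of energy so that $0\in I(y_0)$; this does not affect (2). Then choose even Lipschitz functions $E_-(u)\le0\le E_+(u)$, vanishing for $|u|\ge y_0$, such that
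$$E_\pm(u)\in I(|u|)\quad(|u|\le y_0),\qquad \int_0^{y_0}(E_+-E_-)\,du\ge S_1. \tag{10}$$
Let $\chi(u)=\max(-y_0,\min(u,y_0))$ and $T_u=T(-i\chi(u))$. Below, $E$ stands for any of the functions $0,E_+,E_-$. Compactness and the boundedness of $T_u-T$ give
$$\|(T_u-E(u)-i\omega)^{-1}\|\le C/(1+|\omega|)\qquad(u,\omega\in\mathbb R). \tag{11}$$

*Step 2: invertibility.* On $\mathcal X=L^2(\mathbb R_u;\mathcal H)$, where $\mathcal H$ is the original Hilbert space, consider
$$L_E=\partial_u+\lambda\,(T_u-E(u)),\qquad L=L_0 .$$
These are bounded perturbations of the normal operator $\partial_u+\lambda T$. They and their adjoints have the domain $\mathcal X_1=H^1(\mathbb R;\mathcal H)\cap L^2(\mathbb R;\mathrm{Dom}\,T)$.

For large $\ell$ the argument of $\lambda$ is small, so (11) and a Neumann series give
$$\|(i\omega+\lambda(T_u-E(u)))^{-1}\|\le C/(\ell+|\omega|).$$
By Plancherel's theorem, the estimate
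$$\ell\|\psi\|+\|\partial_u\psi\|\le C\|L_E\psi\| \tag{12}$$
holds when the coefficient is frozen at any point.

Take a partition of unity $\sum\theta_j^2=1$ with supports of length $\ell^{-1/2}$ and $\sum(\theta_j')^2\le C\ell$. Apply the frozen estimate to each $\theta_j\psi$, square and sum. Freezing the coefficient and commuting with $\theta_j$ cost $O(\ell^{1/2})\|\psi\|$, which the left side absorbs. So (12) holds for $L_E$, and likewise for $L_E^*$. Hence $L_E$ is invertible.

Define $\mathcal G'_E\eta=(L_E^{-1}\eta)(0)$. Define $\mathcal G_E\phi$ as the unique $\psi\in\mathcal X$ that solves $L_E\psi=\delta(u)\phi$ weakly, meaning
$$\langle L_E^*\eta,\psi\rangle=\langle\eta(0),\phi\rangle\quad\text{for all }\eta\in\mathcal X_1 .$$
From (12) and $\|\eta(0)\|^2\le\|\eta\|\,\|\partial_u\eta\|$ we obtain
$$\|\mathcal G_E\|+\|\mathcal G'_E\|\le C\ell^{-1/2}. \tag{13}$$
We omit the subscript when $E=0$.

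*Step 3: the idempotent.* Let $g\phi$ equal $e^{-\lambda uT}(1-P)\phi$ for $u>0$ and $-e^{-\lambda uT}P\phi$ for $u<0$. Then
$$\mathcal G=g-\lambda L^{-1}(T_u-T)g .$$
So $\mathcal G\phi$ is continuous apart from a jump $\phi$ at $u=0$. Put $\Pi_+\phi=(\mathcal G\phi)(0^+)$ and $\widetilde\Pi=1-\Pi_+$. Both are holomorphic in $\lambda$.

The function $1_{u>0}\,\mathcal G\phi$ solves $L\psi=\delta(u)\Pi_+\phi$. By uniqueness it equals $\mathcal G\Pi_+\phi$, and so $\Pi_+^2=\Pi_+$. Since $\|T_u-T\|\le C|u|$, we have $\|(T_u-T)g\|\le C\ell^{-3/2}$. With (13), this gives the first bound in (9).

*Step 4: the commutator.* For real $s$, conjugation by $e^{isW}$ replaces $T_u$ by $T(s-i\chi(u))$. The resolvent identity gives
$$e^{isW}\Pi_+e^{-isW}-\Pi_+=-\lambda\,\mathcal G'\,[T(s-i\chi)-T(-i\chi)]\,e^{isW}\mathcal G e^{-isW}.$$
The operator $e^{isW}\mathcal Ge^{-isW}$ is norm continuous in $s$ by the same identity. Differentiating at $s=0$ yields
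$$[W,\Pi_+]=i\lambda\,\mathcal G'\,T'(-i\chi)\,\mathcal G. \tag{14}$$

Next take $\phi\in\mathrm{Dom}\,T$ and $\psi=\mathcal G\phi$. Then $T_u\psi\in\mathcal X$, and $\partial_u\psi=-\lambda T_u\psi$ for $u\ne0$. For $\eta\in C_c^\infty(\mathbb R;\mathrm{Dom}\,T)$, integration by parts on the two half-lines gives
$$\langle L^*\eta,T_u\psi\rangle=-\int_{u\neq0}\!\big(\langle T_u^*\partial_u\eta,\psi\rangle+\langle T_u^*\eta,\partial_u\psi\rangle\big)du=\langle\eta(0),T\phi\rangle+\langle\eta,(\partial_uT_u)\psi\rangle .$$
Hence $T_u\psi=\mathcal GT\phi+L^{-1}(\partial_uT_u)\psi$. Let $u\to0^+$ and use that $T$ is closed. Since $\partial_uT_u=-i\chi'T'(-i\chi)$, we find
$$[T,\Pi_+]=-i\,\mathcal G'\,\chi'\,T'(-i\chi)\,\mathcal G. \tag{15}$$
In the sum of (14) and $\lambda$ times (15), the whole interval $|u|<y_0$ cancels:
$$[h,\Pi_+]=i\lambda\,\mathcal G'\,1_{|u|>y_0}\,T'(-i\chi)\,\mathcal G. \tag{16}$$

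*Step 5: the exponent.* The weights $w_\pm(u)=\exp(\lambda\int_0^uE_\pm)$ and their inverses are bounded, and $w_\pm Lw_\pm^{-1}=L_{E_\pm}$. Therefore
$$\mathcal G=w_\pm^{-1}\mathcal G_{E_\pm},\qquad \mathcal G'=\mathcal G'_{E_\pm}w_\pm .$$
For $u>y_0$, use $E_+$ in $\mathcal G$ and $E_-$ in $\mathcal G'$. For $u<-y_0$, make the opposite choice. In both regions the product of the weights has modulus $\exp[-\ell\int_0^{y_0}(E_+-E_-)]$. Equations (10), (13) and (16) now give the second bound in (9). ∎

### F. Proof of (a)–(d)

Fix $S'<S_2<S_1<S$. Lemmas 1(ii) and 3 give a holomorphic $\widetilde Z=O(1/|\ell|)$ with $\|\mathcal R(\widetilde Z)\|\le Ce^{-S_1|\ell|}$. Choose $c_1\in(c_0,c)$. By (7),
$$\|Z-\widetilde Z\|\le Ce^{-S_1|\ell|}\qquad(c_1\le|\nu|\le c,\ |\ell|\ge\ell_0). \tag{17}$$
By (4), $f$ is a holomorphic and Lipschitz function of $Z$ on the ball of radius $\frac12$.

We glue the two solutions, using a smooth form of the Cauchy–Heine argument [20]. Let $\alpha(\nu)$ be a smooth cutoff equal to $0$ for $|\nu|\le c_1$ and to $1$ for $|\nu|\ge c$. Let $\beta(\ell)$ be one equal to $0$ for $|\ell|\le\ell_0$ and to $1$ for $|\ell|\ge\ell_0+1$. Define
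$$\mathcal F=\alpha f(Z)+(1-\alpha)\beta f(\widetilde Z),\qquad \mu=\pi^{-1}\,\partial\mathcal F/\partial\bar\lambda .$$
By (17), $\mu$ is supported in $|\nu|\le c$ and satisfies $\|\mu(\lambda)\|\le Ce^{-S_1|\lambda|}$. The function $\mathcal F$ is bounded and tends to zero along the imaginary axis. The Cauchy–Pompeiu formula and Liouville's theorem then give the dispersion relation
$$\mathcal F(\lambda)=\int\frac{\mu(\zeta)}{\lambda-\zeta}\,d^2\zeta. \tag{18}$$

Expand the kernel to order $N$ and use $|\zeta|^Ne^{-S_2|\zeta|}\le(N/eS_2)^N$. This yields
$$\Big\|\mathcal F(\lambda)-\sum_{n=1}^N\lambda^{-n}\!\int\zeta^{n-1}\mu\,d^2\zeta\Big\|\le C\Big(\frac{N}{eS_2|\lambda|}\Big)^N, \tag{19}$$
with $C$ independent of $N$ and $\lambda$.

The moments in (19) are the formal coefficients $f_n$. To see this, note that the $N$-th partial sum of (3) has residual $O(|\lambda|^{-N})$. By (7), the exact solution $Z$ therefore has the expansion (3) along the imaginary axis. Consequently
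$$\hat f(\xi)=\int e^{\xi\zeta}\mu(\zeta)\,d^2\zeta. \tag{20}$$

*Proof of (a).* The support and decay of $\mu$ make (20) holomorphic for $|\mathrm{Re}\,\xi|<S_1$, with the stated exponential bound. Cauchy's inequalities give the bound on $f_n$. The number $S_1<S$ is arbitrary.

*Proof of (b).* For $|\nu|>c$, insert (20) in the Laplace integral and apply Fubini's theorem. The result is (18), which equals $f(Z)$ there. The number $c>c_0$ is arbitrary, and Lemma 1(i) gives (5).

*Proof of (d).* Write $\widetilde X$ and $\widetilde\Phi$ for the functions (4) of $\widetilde Z$. By Lemma 1(i),
$$k:=e^{-\widetilde X}he^{\widetilde X}=h_d+\widetilde\Phi+\mathcal E,\qquad\|\mathcal E\|\le Ce^{-S_1|\ell|}. \tag{21}$$
For large real $\lambda$ we have $\mathcal F=f(\widetilde Z)$. With $N=\lfloor S'|\lambda|\rfloor$, the right side of (19) is at most $Ce^{-S'|\lambda|}$. So $\widetilde X$ and $\widetilde\Phi$ are that close to $X^{(N)}$ and $\Phi^{(N)}$.

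Both $h$ and $h_d+\Phi^{(N)}$ are self-adjoint, so Duhamel's formula gives
$$\big\|e^{-ith}e^{\widetilde X}-e^{\widetilde X}e^{-it(h_d+\Phi^{(N)})}\big\|\le C|t|e^{-S'|\lambda|}.$$
Replacing $\widetilde X$ by $X^{(N)}$ proves (d).

*Proof of (c).* If $|z|\le1$ and $|\mathrm{Im}\,z|>e^{-S'/|z|}$, then $|\nu|>e^{-S'|\lambda|}$. In view of Lemma 2, it suffices to treat $e^{-S'|\lambda|}<|\nu|<c$ with $|\ell|$ large.

By (19) with $N=\lfloor S_2|\ell|\rfloor$, the operator $\widetilde\Phi(\ell)$ is within $Ce^{-S_2|\ell|}$ of a Hermitian one. Cauchy's estimate gives $\widetilde\Phi(\lambda)-\widetilde\Phi(\ell)=O(|\nu/\ell|)$. Hence $\mathcal E$ and the anti-Hermitian part of $\widetilde\Phi(\lambda)$ are both $o(|\nu|)$.

The proof of Lemma 2 now applies to the operator $k$ of (21), with $\|\mathcal S\|\le2/(\Delta|\nu|)$ and $k_o=o(|\nu|)$. It gives a holomorphic idempotent $P+o(1)$ that commutes with $k$. Conjugating by $e^{\widetilde X}$ gives one that commutes with $h$. Lemma 1(ii) turns it into a small holomorphic solution of $\mathcal R(Z)=0$. By uniqueness, this solution agrees with that of Lemma 2 where $|\nu|>c_0$. ∎

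*Bands between two gaps.* Let $P_1\le P_2$ correspond to two gaps, and let $\Pi_j=e^{X_j}P_je^{-X_j}$ be the exact invariant projections. The operator $(1-P_2)e^{-X_2}e^{X_1}P_1$ intertwines two in-band Hamiltonians whose imaginary parts are separated when $|\nu|$ is large. It therefore vanishes, by the uniqueness in (8). The same argument applies with the blocks reversed, so $\Pi_1\Pi_2=\Pi_2\Pi_1=\Pi_1$.

Thus $\Pi_2-\Pi_1$ is an exact invariant projection for the intermediate band. Its $Z$, $X$ and $\Phi$ are holomorphic functions of the two Riccati solutions, and the gluing argument applies to them unchanged. Statements (a) and (b) follow, with the smaller of the two actions and a larger $c_0$.

## III. Bloch and Born–Oppenheimer systems

Let $|\nabla V|\le F$, and consider
$$T(\mathbf K)=T_0+\int e^{i\boldsymbol\gamma\cdot\mathbf K}\,t(d\boldsymbol\gamma),\qquad\int e^{\sigma|\boldsymbol\gamma|}\,\|t(d\boldsymbol\gamma)\|<\infty,$$
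where $T_0$ does not depend on $\mathbf K$ and the gap is common to all $\mathbf K$. This includes tight-binding models with exponentially decaying hopping, in any dimension.

Conjugation by $e^{isW}$ multiplies $e^{i\boldsymbol\gamma\cdot\mathbf K}$ by $\exp\{is[V(\mathbf Q-\hbar\boldsymbol\gamma)-V(\mathbf Q)]/\hbar\}$. So (H2) holds with $\rho=\sigma/F$, and
$$\|T(\pm iy)-T\|\le\omega(y):=\int\big(e^{F|\boldsymbol\gamma|y}-1\big)\|t(d\boldsymbol\gamma)\| .$$
A Neumann series then gives
$$S\ge\int_0^{\sigma/F}\max\big(\Delta-2\omega(y),0\big)\,dy .$$
With this lower bound in place of $S$, the theorem holds uniformly in $\hbar$ and in the potential. No smoothness of the force is needed.

Exchanging position and momentum gives a Born–Oppenheimer system. Then $T$ is the fast Hamiltonian, with possibly infinitely many levels, and $V$ is the slow kinetic energy. The theorem sums all geometric reaction terms provided the slow velocity is bounded, as it is for a relativistic or lattice dispersion.

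## IV. Uniform fields and corrections to the Berry phase

For $V=\mathbf F\cdot\mathbf Q$, the operator $W$ does not depend on $\hbar$. The expansion in $z$ is then exactly the expansion in $\hbar$. Since $T(s)=T(\mathbf K-s\mathbf F)$, the action (6) can be read from the complex band structure.

Conjugation by $e^{i\boldsymbol\gamma\cdot\mathbf K}$ only shifts $W$ by a constant. By uniqueness, $Z$ is a matrix function of $\mathbf K$. Subtracting a scalar function of $\mathbf K$ from $T$ then leaves (2) unchanged. A direct gap therefore suffices, provided an analytic scalar function can be subtracted so that (H1) and (H2) hold.

The same reasoning applies to $T=H(t)$ and $W=-i\partial_t$, for which $T(s)=H(t+s)$. Let $H(t)$ be periodic, with a nondegenerate lowest level $\varepsilon_0(t)$ and a periodic eigenvector $|n(t)\rangle$. Equation (5) reduces the evolution of this level to a factor $e^{-i\gamma}$ per cycle, where
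$$\gamma=\frac1\hbar\oint\varepsilon_0\,dt-i\oint\langle n|\dot n\rangle\,dt+\oint\langle n|\Phi(t;\hbar)|n\rangle\,dt .$$
The last term generates all corrections to the Berry phase. Its series is Borel summable, whatever the dimension of the Hilbert space. In the domains (b) and (c), the sum gives the exact Floquet multiplier.

## V. Dirac particle in an inhomogeneous field

### A. General results

Let $T=\boldsymbol\alpha\cdot(\mathbf K-\mathbf a(\mathbf Q))+\beta m$, with an arbitrary smooth vector potential $\mathbf a$, and let $|\nabla V|\le F$. Then $T(s)=T-s\,\boldsymbol\alpha\cdot\nabla V$, so (H1) and (H2) hold with the gap $(-m,m)$.

For $\mathrm{Re}\,w=E$,
$$\mathrm{Re}\langle\beta\psi,(T(iy)-w)\psi\rangle=\langle\psi,(m-E\beta-iy\beta\,\boldsymbol\alpha\cdot\nabla V)\psi\rangle\ge\big(m-\sqrt{E^2+y^2F^2}\big)\|\psi\|^2 .$$
The inequality holds because $\beta$ and $i\beta\,\boldsymbol\alpha\cdot\nabla V$ are anticommuting Hermitian matrices. The adjoint obeys the same bound. Hence $\kappa(E)\ge\sqrt{m^2-E^2}/F$ and
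$$S\ge\frac{\pi m^2}{2F}. \tag{22}$$

The Foldy–Wouthuysen series in powers of the electric potential is thus Borel summable in every static background with bounded electric field. Its coefficients satisfy
$$\limsup_{n\to\infty}\big(\|\Phi_n\|/n!\big)^{1/n}\le\frac{2F}{\pi m^2}.$$
At $z=\hbar$, the corresponding exponential $e^{-\pi m^2/2\hbar F}$ is the Sauter–Schwinger amplitude.

### B. Example

We prove (e) with the Landau–Zener problem $T=K\sigma_x+m\sigma_z$, $W=iF\partial_K$. This is a one-dimensional Dirac particle in a constant field. Take $\lambda=i\nu$ with $\nu>c_0$, and put $b=\nu/F$.

By Sec. IV, $Z$ is a function of $K$. The two invariant subspaces are transported by the equation $\psi'=-bT\psi$. Since $\|Z\|\le\frac12$, we have $\langle\psi,T\psi\rangle\ge\frac35m\|\psi\|^2$ on the upper subspace. It is therefore spanned by the solution that decays as $K\to+\infty$.

Let $p,q$ be the components of $\psi$ in the eigenbasis of $\sigma_x$. Then
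$$p'=-b(Kp+mq),\qquad p''=[\,b^2(K^2+m^2)-b\,]\,p .$$
The decaying solution is the parabolic cylinder function $p=D_{-2x}(\sqrt{2b}\,K)$, with $x=bm^2/4$. The standard value $D'_{-2x}(0)/D_{-2x}(0)=-\sqrt2\,\Gamma(x+\frac12)/\Gamma(x)$ [21] gives
$$r:=\frac{q(0)}{p(0)}=\frac{\Gamma(x+\frac12)}{\sqrt x\,\Gamma(x)} .$$
The lower subspace follows from the symmetry $\psi(K)\to\sigma_x\psi(-K)$. Using $W_o(0)=F\sigma_y/2m$, we obtain at $K=0$
$$Z=\frac{1-r}{1+r}\,\sigma_x,\qquad X=-\tfrac12\ln r\;\sigma_x,\qquad\Phi=-\frac{iF}{2m}\,\frac{1-r}{1+r}\,\sigma_z . \tag{23}$$
The leading term of $z\Phi$ is $z^2F^2\sigma_z/8m^3$, in agreement with the nonlinear term found in [3].

The integral representation of $\Gamma'/\Gamma$ gives
$$\ln r=-\int_0^\infty e^{-xt}\,\frac{\tanh(t/4)}{2t}\,dt .$$
Substituting $\xi=-im^2t/4F$, we read off
$$\hat X(\xi)\big|_{K=0}=i\sigma_x\,\frac{\tan(F\xi/m^2)}{4\xi}. \tag{24}$$
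This function has poles at $\xi=\pm\pi m^2/2F$. The coefficients $X_n(K)$ are continuous, so $\|X_n\|\ge\|X_n(0)\|$. The radius of convergence of $\hat X$ is therefore at most $\pi m^2/2F$. By (a) and (22), both this radius and $S$ equal $\pi m^2/2F$.

By (23), $X(0)$ is a convergent power series in the nonzero entry of either $Z(0)$ or $\Phi(0)$. Products of series correspond to convolutions of Borel transforms. If $|\hat f|\le M$ in a disc about the origin, its $k$-fold convolution is bounded there by $M^k|\xi|^{k-1}/(k-1)!$. A larger radius for $\hat Z$ or $\hat\Phi$ would thus give a larger radius for $\hat X$, contradicting (24). This proves (e).

## VI. Conclusion

The gauge fields and forces found at second order in [3] are the first terms of a Borel summable series. Its sum is an exact in-band Hamiltonian, and the tunnelling action gives the optimal bound on the growth of its terms.

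The exact statement concerns non-real fields, where $e^X$ is a similarity rather than a unitary transformation. It holds down to an exponentially small distance from the real axis. On the axis itself we have proved only the exponentially accurate statement (d). The hypotheses also exclude a quadratic kinetic energy in either $T$ or $V$, and bands separated only by a direct gap in a non-uniform field. We leave these cases open.
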